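\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Fb}{\bar{F}}
\newcommand{\Var}{\operatorname{Var}}

\title{A Short Proof of Vanishing Relative Error for State-independent
  Importance Sampling of Regularly Varying Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Murthy, Juneja and Blanchet showed that state-independent importance
  sampling estimates the large deviation and level crossing
  probabilities of a regularly varying random walk with asymptotically
  vanishing relative error. Their analysis starts from sharp
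  asymptotics for these probabilities, including finite-horizon
  expansions that require a smooth tail. We prove both results, for
  the same estimators, by one short argument that takes no rare event
  asymptotics as input. After normalization, each estimator is bounded
  and tends to one in probability. This follows from the law of large
  numbers and one elementary bound on a truncated exponential moment.
  The smoothness assumption is not needed, and the relative error
  vanishes in every $L^p$, $p<\infty$.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the main efficiency result of
Murthy, Juneja and Blanchet \cite{MJB}. Let $X,X_1,X_2,\ldots$ be
i.i.d.\ with mean zero and distribution $F$, and suppose that
$\Fb(x):=\Pr\{X>x\}$ is regularly varying with index $-\alpha<-1$.
For a fixed $\mu>0$, write
\[
  S_0=0,\qquad S_n=X_1+\cdots+X_n,\qquad
  \tau_b=\inf\{n\ge1:S_n>b+n\mu\}.
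\]
The quantities to be estimated are:
\begin{itemize}
\item[1)] the large deviation probability $\Pr\{S_n>b\}$, where
  $b>n^{1/(\alpha\wedge2)+\epsilon}$ and $\epsilon>0$ is fixed;
\item[2)] the level crossing probability $\Pr\{\tau_b<\infty\}$, as
  $b\to\infty$.
\end{itemize}
In \cite{MJB} each event is split into a dominant part and residual
parts, and each part is simulated under its own state-independent
change of measure. The main result, stated there as Theorems 1 and 2,
is that the resulting estimators have asymptotically vanishing
relative error.

The proof in \cite{MJB} first finds the size of the residual
probabilities, by subtracting the dominant part from a known
asymptotic formula, and then bounds second moments. It uses ten
lemmas, two propositions and an intermediate theorem. It also imports
the large deviation theorem of Cline and Hsing \cite{CH},
Veraverbeke's theorem \cite{V}, and the finite-horizon expansions of
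\cite{BB02,BBox}. The expansions bring in a differentiability
assumption on $\Fb$ and require finite and infinite variance to be
treated separately.

We look instead at a typical simulation run. If one large jump is
planted in the walk, the law of large numbers determines the output of
the run with high probability. If large jumps are forbidden and the
increments are exponentially twisted, a slightly stronger twist gives
an estimator with the same mean and a much smaller upper bound, so
that mean is negligible. Bounded convergence then finishes the proof.

The contributions are the following.
\begin{enumerate}
\item We prove Theorems 1 and 2 of \cite{MJB} together, from three
  short lemmas. The only results quoted are Potter's bound and the
  Marcinkiewicz--Zygmund strong law. The classical asymptotics of
  $\Pr\{S_n>b\}$ and $\Pr\{\tau_b<\infty\}$ come out as consequences.
\item We drop the differentiability assumption
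  \cite[Assumption 2]{MJB}. We also show that the estimators never
  exceed a constant multiple of their means, and that their relative
  errors vanish in every $L^p$, $p<\infty$.
\item We recover the running time and infinite variance bounds
  \cite[Theorems 3, 4 and 6]{MJB} from one further calculation.
\end{enumerate}

The estimators are those of \cite{MJB}, where the splitting is traced
to Juneja \cite{J} and the planting of a jump to Chan, Deng and Lai
\cite{CDL}. Our tools also have a history. Truncation followed by an
exponential bound with a logarithmic twist is the Fuk--Nagaev method;
see \cite{N,CH,BB08}. Lemma \ref{MGF} is an estimate of this type, and
it sharpens \cite[Lemmas 1 and 3]{MJB}. Combining one jump with the
law of large numbers is the usual way to obtain heavy-tailed lower
bounds, as in Zachary \cite{Z}; Lemma \ref{PLANT} is a two-sided
version. What we add is the observation that these two tools, applied
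directly to the estimators, give the whole theorem.

Other proofs of the probability asymptotics are available
\cite{DDS,Z}, but they do not by themselves bound the variance of the
estimators. Among related simulation methods, state-dependent samplers
for level crossing are analysed in \cite{BG,BL}, the decomposition is
applied to Markov modulated walks in \cite{MJB13}, and \cite{CBRZ}
derives strong efficiency for multiple jump events from a sample path
large deviations theorem. We know of no earlier proof of the two
theorems other than the original one.

Section \ref{PRELIM} collects the background. Sections \ref{LD} and
\ref{LC} define the estimators and state the theorems, Section
\ref{PROOFS} proves them, and Section \ref{CONC} concludes. The
appendix explains why a separate result of \cite{MJB}, on regenerative
cycles, is left out.

\section{Preliminary Background}
\label{PRELIM}

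We write $\Pr$ for the original law and $Q$ for the law of a
simulation run, with expectation $\E^Q$ and variance $\Var^Q$. The
complement of an event $A$ is $\bar A$. Unless stated otherwise,
limits are taken as $b\to\infty$. The following is Assumption 1 of
\cite{MJB}. It is in force everywhere except in the appendix.

\begin{assumption}
  \label{A1}
  $\E X=0$, and for some $\alpha>1$ we have
  $\Fb(ax)/\Fb(x)\to a^{-\alpha}$ as $x\to\infty$, for every $a>0$. If
  $\Var X=\infty$, then also $\Pr\{X<-x\}=O(\Fb(x))$.
\end{assumption}

\noindent
The condition on the left tail is used only to ensure that
$\E|X|^\kappa<\infty$ for $1\le\kappa<\alpha\wedge2$.

\subsection{Two changes of measure}

Let $G$ be an event determined by $X_1,\ldots,X_n$.

\paragraph{Planting a jump.}
Given $I\subseteq\{1,\ldots,n\}$ and levels $(h_i:i\in I)$, put
\[
  w=\sum_{i\in I}\Fb(h_i),\qquad N=\#\{i\in I:X_i>h_i\}.
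\]
Select $J=i\in I$ with probability $\Fb(h_i)/w$. Draw $X_J$ from
$F(\cdot\mid X>h_J)$ and the other increments independently from $F$.
The resulting law has density $N/w$ with respect to $\Pr$. So if
$G\subseteq\{N\ge1\}$, then
\begin{equation}
  \label{EST-PLANT}
  \frac{w}{N}\,\I(G)
\end{equation}
is an unbiased estimator of $\Pr(G)$, and it is at most $w$.

\paragraph{Truncated twisting.}
Given $x,\theta>0$ and a stopping time $T\le n$, put
$\Lambda_x(\theta)=\log\E[e^{\theta X};X\le x]$. Draw the increments
up to time $T$ from
$e^{\theta u-\Lambda_x(\theta)}\I(u\le x)F(du)$, and any later ones
from $F$. If $G\subseteq\{\max_{i\le n}X_i\le x\}$, the likelihood
ratio estimator
\begin{equation}
  \label{EST-TWIST}
  \exp\bigl(-\theta S_T+T\Lambda_x(\theta)\bigr)\,\I(G)
\end{equation}
is unbiased for $\Pr(G)$, whatever the value of
$\theta$.\footnote{Both $>$ and $\ge$ are used for large jumps in
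  \cite{MJB}. We always use $>$, so that the estimators are exactly
  unbiased even when $F$ has atoms. That the increments after $T$ have
  law $F$ is implicit in the likelihood ratio used there.}

\subsection{Efficiency notions}

An unbiased estimator $Z$ of $z$ is \emph{strongly efficient} if
$\Var^Q Z=O(z^2)$. It has \emph{asymptotically vanishing relative
  error} if $\Var^Q Z=o(z^2)$. We shall verify a stronger property,
which can be checked without knowing $z$.

\begin{definition}
  An estimator $Z$ \emph{concentrates at} a deterministic quantity
  $v>0$ if $Z/v\to1$ in $Q$-probability and, for some constant $C$, we
  have $0\le Z\le Cv$ almost surely for all large $b$.
\end{definition}

\noindent
In that case, for all $p,\delta>0$,
\[
  \E^Q|Z/v-1|^p\le\delta^p+(C+1)^p\,Q\{|Z/v-1|>\delta\},
\]
so $\E^Q|Z/v-1|^p\to0$. The cases $p=1$ and $p=2$ give
\begin{equation}
  \label{BCT}
  z\sim v\qquad\text{and}\qquad
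  \Var^Q Z\le\E^Q(Z-v)^2=o(z^2).
\end{equation}
If the definition holds uniformly in a further parameter, so do these
conclusions.

\subsection{Three standard facts}

\noindent
1) \emph{Potter's bound} \cite[Theorem 1.5.6]{BGT}. There is $y_0>0$
such that
\begin{equation}
  \label{POTTER}
  \Fb(y)\le2(x/y)^{\alpha+1}\Fb(x)\qquad\text{for }y_0\le y\le x.
\end{equation}
In particular, $-\log\Fb(x)=O(\log x)$ as $x\to\infty$.

\medskip\noindent
2) \emph{The Marcinkiewicz--Zygmund strong law}
\cite[Section 5.2]{CT}. If $\E X=0$ and $\E|X|^\kappa<\infty$ with
$1\le\kappa<2$, then $S_j/j^{1/\kappa}\to0$ almost surely. Hence,
almost surely,
\begin{equation}
  \label{SLLN}
  \lim_{x\to\infty}\frac1x\max_{j\le x^\kappa}|S_j|=0
  \qquad\text{and}\qquad \sup_j\,(S_j-j\mu)<\infty.
\end{equation}

\medskip\noindent
3) \emph{Karamata's theorem} \cite[Proposition 1.5.10]{BGT}. If $V$ is
regularly varying with index $-a<-1$, then
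$\int_b^\infty V(u)\,du\sim bV(b)/(a-1)$. We need this only for
Theorem \ref{THM-RT}.

\section{Simulation of $\{S_n>b\}$}
\label{LD}

The estimator $Z(n,b)$ of \cite{MJB} is the sum of two independently
generated terms:
\begin{enumerate}
\item the estimator \eqref{EST-PLANT} for
  $G=\{S_n>b,\ \max_{i\le n}X_i>b\}$, with $I=\{1,\ldots,n\}$ and
  $h_i=b$;
\item the estimator \eqref{EST-TWIST} for
  $G=\{S_n>b,\ \max_{i\le n}X_i\le b\}$, with $x=b$, $T=n$ and
  $\theta=-\log(n\Fb(b))/b$.
\end{enumerate}

\begin{theorem}
  \label{THM-LD}
  Fix $\epsilon>0$. As $b\to\infty$, the estimator $Z(n,b)$
  concentrates at $n\Fb(b)$, uniformly over all $n\ge1$ with
  $b>n^{1/(\alpha\wedge2)+\epsilon}$. In particular,
  $\Pr\{S_n>b\}\sim n\Fb(b)$ uniformly in this range, and
  \[
    \lim_{n\to\infty}\ \sup_{b>n^{1/(\alpha\wedge2)+\epsilon}}
    \frac{\Var^Q Z(n,b)}{\Pr\{S_n>b\}^2}=0.
  \]
\end{theorem}

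\section{Simulation of $\{\tau_b<\infty\}$}
\label{LC}

Fix an integer $r\ge2$. Time is divided into the blocks
$(n_{k-1},n_k]$, where $n_0=0$ and $n_k=r^k$ for $k\ge1$.

\subsection{Simulating $\{n_{k-1}<\tau_b\le n_k\}$}
\label{BLOCK}

For a given $k$, abbreviate $m=n_{k-1}$, $n=n_k$,
$H=\{m<\tau_b\le n\}$ and $T=\tau_b\wedge n$. Put
\begin{gather*}
  x=b+m\mu,\qquad c_i=b+\max(i,m)\,\mu,\qquad
  \rho=n\Fb(x),\qquad q=\sum_{m<i\le n}\Fb(c_i),\\
  A=\{X_i>c_i\text{ for some }m<i\le n\},\qquad
  B=\Bigl\{\max_{i\le n}X_i\le x\Bigr\}.
\end{gather*}
We write $q_k$ for $q$ when the block matters. Since $c_i\ge x$, the
events $A$ and $B$ are disjoint. The estimator of $\Pr(H)$ in
\cite{MJB} is $Z_k(b)=Y_1+Y_2+Y_3$, with independently generated
terms:
\begin{enumerate}
\item $Y_1$ is \eqref{EST-PLANT} for $G=H\cap A$, with
  $I=\{m+1,\ldots,n\}$ and $h_i=c_i$, so that $Y_1\le q$;
\item $Y_2$ is \eqref{EST-TWIST} for $G=H\cap B$, with
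  $\theta=-(\log\rho)/x$;
\item $Y_3$ is \eqref{EST-PLANT} for $G=H\cap\bar A\cap\bar B$, with
  $I=\{1,\ldots,n\}$ and $h_i=x$, so that $Y_3\le\rho$.
\end{enumerate}

\subsection{Choosing the block}

Draw $K$ with $Q\{K=k\}=p_k>0$, simulate block $K$, and return
\[
  Z(b)=Z_K(b)/p_K.
\]
Summing over $k$ shows that $Z(b)$ is unbiased for
$\Pr\{\tau_b<\infty\}$. Let $\Fb_I(b)=\int_b^\infty\Fb(u)\,du$ and
$\Delta_k=(b+n_{k-1}\mu,\,b+n_k\mu]$.

\begin{theorem}
  \label{THM-LC}
  If $p_k=\int_{\Delta_k}\Fb(u)\,du\,/\,\Fb_I(b)$, then $Z(b)$
  concentrates at $\Fb_I(b)/\mu$. In particular,
  $\Pr\{\tau_b<\infty\}\sim\Fb_I(b)/\mu$, and
  \[
    \lim_{b\to\infty}\frac{\Var^Q Z(b)}{\Pr\{\tau_b<\infty\}^2}=0.
  \]
\end{theorem}

No increment with index above $n_K$ is generated, so we measure the
running time by $\E^Q n_K$. To keep it finite when $\alpha\le2$, the
weights in \cite{MJB} are taken from a lighter tail. The next theorem
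covers both choices.

\begin{theorem}
  \label{THM-RT}
  Let $\beta>2$ and $\beta\ge\alpha$. Put
  $g(u)=u^{\alpha-\beta}\Fb(u)$ and
  $p_k=\int_{\Delta_k}g\,/\int_b^\infty g$. Then
  \[
    \E^Q n_K\le\frac{r+o(1)}{\mu(\beta-2)}\,b
    \qquad\text{and}\qquad
    \E^Q\bigl[Z(b)^{1+\gamma}\bigr]
    =O\bigl(\Pr\{\tau_b<\infty\}^{1+\gamma}\bigr)
  \]
  for every $\gamma>0$ with $\gamma(\beta-\alpha)<\alpha-1$.
\end{theorem}

\begin{remark}
  The case $\beta=\alpha>2$ gives \cite[Theorem 3]{MJB}. For
  $3/2<\alpha\le2$, taking $\gamma=1$ and $2<\beta<2\alpha-1$ gives
  strong efficiency in expected time $O(b)$, which is
  \cite[Theorem 4]{MJB}. For $\alpha\le3/2$, taking
  $\gamma<(\alpha-1)/(2-\alpha)$ and
  $2<\beta<\alpha+(\alpha-1)/\gamma$ gives the bounds of
  \cite[Theorem 6]{MJB}.
\end{remark}

\section{Proofs of the theorems}
\label{PROOFS}

Theorems \ref{THM-LC} and \ref{THM-RT} rest on the following result
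for a single block.

\begin{theorem}
  \label{THM-BLOCK}
  $Z_k(b)$ concentrates at $q_k$, uniformly in $k\ge1$.
\end{theorem}

We prove Theorems \ref{THM-LD} and \ref{THM-BLOCK} at the same time,
and call their settings the \emph{sum case} and the \emph{block case}.
The notation of Section \ref{BLOCK} covers the sum case if we set
\[
  m=\mu=0,\qquad H=\{S_n>b\},\qquad T=n.
\]
Then $x=c_i=b$, $q=\rho$, $Y_3=0$ and $Z(n,b)=Y_1+Y_2+Y_3$. In both
cases $x\ge b$, and $S_T>x$ on $H$. All estimates below are uniform in
$n$ or $k$.

Fix $1<\eta<\kappa<\alpha\wedge2$. In the sum case take $\eta$ so
close to $\alpha\wedge2$ that $1/\eta\le1/(\alpha\wedge2)+\epsilon$.
Then, for a constant $C_0$ and all large $b$,
\begin{equation}
  \label{REGIME}
  n\le x^\eta\qquad\text{and}\qquad\rho\le C_0\,q.
\end{equation}
This is immediate in the sum case. In the block case we have
$b+n\mu\le rx$ for all $k$ once $b\ge2\mu$. Hence $n\le rx/\mu$ and
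$q\ge(n/2)\Fb(rx)\sim r^{-\alpha}\rho/2$, which gives \eqref{REGIME}.

Markov's inequality gives $\rho\le x^{\eta-\kappa}\E|X|^\kappa$, and
clearly $\rho\ge\Fb(x)$. Therefore
\begin{equation}
  \label{RHO}
  -\log\rho\to\infty\qquad\text{and}\qquad-\log\rho=O(\log x).
\end{equation}
The twist used by $Y_2$ is the member $\theta_0$ of the family
\[
  \theta_t=\frac{t-\log\rho}{x},\qquad t\ge0.
\]

\begin{lemma}
  \label{MGF}
  For each fixed $t\ge0$, we have $n\Lambda_x(\theta_t)\le o(1)$.
\end{lemma}

\begin{proof}
  Write $s=\theta_t$ and fix $a\in(0,1)$. The function
  $1+u+|u|^\kappa$ is nonnegative, and it dominates $e^u$ for $u\le1$.
  Indeed, it is at least $1+u+u^2$ on $[-1,1]$ and at least $1$
  elsewhere. Consider the ranges $X\le1/s$, $1/s<X\le ax$ and
  $ax<X\le x$ separately. Since $\E X=0$,
  \[
    \E[e^{sX};X\le x]\le1+s^\kappa\E|X|^\kappa+e^{asx}\Fb(1/s)
    +e^{sx}\bigl(\Fb(ax)-\Fb(x)\bigr).
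  \]
  Using $\log y\le y-1$ and $ne^{sx}=e^t/\Fb(x)$, we get
  \[
    n\Lambda_x(s)\le ns^\kappa\E|X|^\kappa
    +e^te^{-(1-a)sx}\,\frac{\Fb(1/s)}{\Fb(x)}
    +e^t\left(\frac{\Fb(ax)}{\Fb(x)}-1\right).
  \]
  By \eqref{RHO}, $sx\to\infty$ and $sx=O(\log x)$. So the first term
  is $O(x^{\eta-\kappa}\log^\kappa x)=o(1)$. By \eqref{POTTER} with
  $y=1/s$, the second is at most
  $2e^t(sx)^{\alpha+1}e^{-(1-a)sx}=o(1)$. The third tends to
  $e^t(a^{-\alpha}-1)$. Now let $a\uparrow1$.
\end{proof}

\begin{lemma}
  \label{TWIST}
  $Y_2\le2\rho$ for large $b$, and $\E^Q Y_2=o(\rho)$.
\end{lemma}

\begin{proof}
  Form the estimator \eqref{EST-TWIST} of $\Pr(H\cap B)$ with the
  twist $\theta_t$. Since $T\le n$ and $S_T>x$ on $H$, Lemma \ref{MGF}
  shows that this estimator never exceeds
  \[
    \exp\bigl(-\theta_tx+\max\{0,n\Lambda_x(\theta_t)\}\bigr)
    =(1+o(1))\,e^{-t}\rho.
  \]
  Taking $t=0$ gives the first claim. For every $t$ the estimator has
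  mean $\Pr(H\cap B)=\E^Q Y_2$. Hence $\limsup\E^Q Y_2/\rho\le e^{-t}$
  for every $t$, which gives the second.
\end{proof}

\begin{lemma}
  \label{PLANT}
  $Q\{Y_1=q\}\to1$ and $Q\{Y_3=0\}\to1$.
\end{lemma}

\begin{proof}
  Either sampler can be realized as follows. Take a walk $(S'_j)$ with
  i.i.d.\ increments of law $F$ and an independent pair $(J,W)$, and
  replace the $J$th increment by $W$. Given $J$, the law of $W$ is
  $F(\cdot\mid X>h_J)$, where $x\le h_J\le c_J$. Fix $\delta\in(0,1)$
  and consider the conditions
  \begin{itemize}
  \item[(i)] $\max_{j\le n}|S'_j|<\delta x/3$;
  \item[(ii)] $W\notin\bigl((1-\delta)c_J,(1+\delta)c_J\bigr]$;
  \item[(iii)] in the block case only, $S'_j\le b+j\mu$ for all $j$.
  \end{itemize}
  By \eqref{SLLN} and \eqref{REGIME}, conditions (i) and (iii) fail
  with probability $o(1)$. Given $J$, condition (ii) fails with
  probability at most
  \begin{equation}
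    \label{TIE}
    \frac{\Fb((1-\delta)c_J)-\Fb((1+\delta)c_J)}{\Fb(c_J)}
    =(1-\delta)^{-\alpha}-(1+\delta)^{-\alpha}+o(1),
  \end{equation}
  uniformly in $J$ because $c_J\ge b$.

  Suppose that the conditions hold. By (i), $W$ is the only increment
  above $x$. So $N=1$, and $A$ occurs exactly when $J>m$ and $W>c_J$.
  We claim that the same is true of $H$. For $J\le j\le n$,
  \[
    |S_j-W|=|S'_j-S'_J+S'_{J-1}|<\delta x\le|W-c_J|,
  \]
  so $S_j$ lies strictly on the same side of $c_J$ as $W$. In the sum
  case the claim follows by taking $j=n$. In the block case, (iii)
  gives $\tau_b\ge J$, and there are two possibilities.
  \begin{itemize}
  \item If $W>c_J$, then $S_J>c_J\ge b+J\mu$. So $\tau_b=J$, and $H$
    occurs exactly when $J>m$.
  \item If $W<c_J$, then $S_j<c_J\le b+j\mu$ for every $j\in(m,n]$
    with $j\ge J$. So $H$ does not occur.
  \end{itemize}
  Thus, under the three conditions, $H$ occurs if and only if $A$
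  does. This gives $Y_3=0$. It also gives $Y_1=q$, because the sampler
  for $Y_1$ always produces $A$. Letting $\delta\downarrow0$ in
  \eqref{TIE} completes the proof.
\end{proof}

\paragraph{Proof of Theorems \ref{THM-LD} and \ref{THM-BLOCK}.}
By Lemma \ref{TWIST} and \eqref{REGIME}, for large $b$,
\begin{equation}
  \label{BOUND}
  0\le Y_1+Y_2+Y_3\le q+3\rho\le(1+3C_0)\,q.
\end{equation}
They also give $\E^Q Y_2=o(q)$, so $Y_2/q\to0$ in probability. With
Lemma \ref{PLANT}, this shows that $(Y_1+Y_2+Y_3)/q\to1$ in
probability. The remaining assertions of Theorem \ref{THM-LD} follow
from \eqref{BCT}, since $n\to\infty$ forces $b\to\infty$.
\hfill$\Box$

\paragraph{Proof of Theorem \ref{THM-LC}.}
As $\Fb$ is monotone and regularly varying, $\Fb(u)/\Fb(u+\mu)\to1$ as
$u\to\infty$. Hence, uniformly in $i\ge1$,
\[
  \mu\Fb(b+i\mu)\le\int_{b+(i-1)\mu}^{b+i\mu}\Fb(u)\,du
  \le(1+o(1))\,\mu\Fb(b+i\mu).
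\]
Summing over a block gives, uniformly in $k$,
\begin{equation}
  \label{SUMINT}
  \mu q_k\le\int_{\Delta_k}\Fb(u)\,du\le(1+o(1))\,\mu q_k.
\end{equation}
Thus $q_k/p_k\sim\Fb_I(b)/\mu$ uniformly in $k$. By Theorem
\ref{THM-BLOCK}, $Z_k(b)/p_k$ concentrates at $\Fb_I(b)/\mu$ uniformly
in $k$. Conditioning on $K$ shows that $Z(b)$ does too, and
\eqref{BCT} gives the rest. \hfill$\Box$

\paragraph{Proof of Theorem \ref{THM-RT}.}
Let $U$ have density proportional to $g$ on $(b,\infty)$, and realize
$K$ as the index for which $U\in\Delta_K$. Karamata's theorem gives
\begin{equation}
  \label{UMOM}
  \E^Q(U/b)^s\to\frac{\beta-1}{\beta-1-s}\qquad\text{for }s<\beta-1.
\end{equation}
Since $n_K\le r+rn_{K-1}\le r+r(U-b)/\mu$, the case $s=1$ yields the
bound on $\E^Q n_K$.

For $b\ge2\mu$, every $u\in\Delta_K$ satisfies $u\le rU$, and so
$\Fb(u)\le(rU)^{\beta-\alpha}g(u)$. Also
$\int_b^\infty g\le b^{\alpha-\beta}\Fb_I(b)$. By \eqref{BOUND} and
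\eqref{SUMINT},
\[
  Z(b)\le(1+3C_0)\frac{q_K}{p_K}
  \le(1+3C_0)\Bigl(\frac{rU}{b}\Bigr)^{\beta-\alpha}
  \frac{\Fb_I(b)}{\mu}.
\]
Raise this to the power $1+\gamma$ and apply \eqref{UMOM} with
$s=(1+\gamma)(\beta-\alpha)$, which is less than $\beta-1$ by
hypothesis. Finally, $\Fb_I(b)/\mu\sim\Pr\{\tau_b<\infty\}$ by Theorem
\ref{THM-LC}. \hfill$\Box$

\begin{remark}
  The impossibility result \cite[Theorem 5]{MJB} also follows. Let
  $\alpha<3/2$ and fix a large $b$. By Theorem \ref{THM-BLOCK},
  $\E[\sqrt{\tau_b};\tau_b<\infty]\ge\sqrt{n_{k-1}}\,q_k/2$ for all
  $k$. The right side is unbounded in $k$, since
  $q_k\ge(n_k/2)\Fb(b+n_k\mu)$. For arbitrary block ends $n'_k$ and
  weights, the Cauchy--Schwarz step of \cite{MJB} then gives
  \[
    \E^Q[Z(b)^2]\;\E^Q n'_K
    \ge\Bigl(\E^Q\bigl[Z(b)\sqrt{n'_K}\,\bigr]\Bigr)^2
    \ge\bigl(\E[\sqrt{\tau_b};\tau_b<\infty]\bigr)^2=\infty.
  \]
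\end{remark}

\section{Conclusion}
\label{CONC}

The large deviation and level crossing estimators of \cite{MJB} have
vanishing relative error because, after normalization, they are
bounded and are close to one in almost every run. Both properties can
be read off the samplers. Unbiasedness then identifies the asymptotic
size of the probability being estimated, so this size does not have to
be known beforehand.

\appendix
\section{The regenerative cycle estimator}

Nothing above depends on this appendix. Theorem 8 of \cite{MJB}
concerns a different problem, in which $\E X<0$, $\alpha>2$,
$\tau_b=\inf\{n\ge1:S_n>b\}$ and $\tau=\inf\{n\ge1:S_n\le0\}$. For
regularly varying $\Fb$ one has
$\Pr\{\tau_b<\tau\}\sim\E[\tau]\,\Fb(b)$ \cite[Theorem 2.1]{A}. The
theorem asserts strong efficiency for a sum of two independent
estimators. One of them is
\[
  R=\exp\bigl(-\theta S_{\tau_b}+\tau_b\Lambda_b(\theta)\bigr)\,
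  \I\Bigl(\tau_b<\tau,\ \max_{i\le\tau_b}X_i\le b\Bigr),
  \qquad\theta=-\frac{\log(b\Fb(b))}{b},
\]
sampled by truncated twisting at level $b$. Regular variation alone is
not enough for this assertion.

To see this, let
$\Fb(u)=\tfrac12u^{-3}/(1+\lfloor\log_2u\rfloor)$ for $u\ge1$, and put
the remaining mass $1/2$ at $-2$. Then $\alpha=3$ and $\E X\le-1/4$.
For $b=2^j$ with $j\ge1$ we have $\Pr\{X=b\}=\Fb(b)/j$. On the event
$\{1<X_1\le2,\ X_2=b\}$ we have $\tau_b=2<\tau$. Since
$e^{\Lambda_b(\theta)}\ge e^{-2\theta}/2$, it follows that
$R\ge b\Fb(b)e^{-6\theta}/4$ on this event. As $\theta\to0$, there is
$c>0$ such that, for large $j$,
\[
  \E^Q R^2=\E R\ge c\,\frac{2^j}{j}\,\Fb(b)^2.
\]
On the other hand, $\E^Q R\le\Pr\{\tau_b<\tau\}=O(\Fb(b))$. So
$\Var^Q R/\Pr\{\tau_b<\tau\}^2\to\infty$ along $b=2^j$, and that
theorem needs an additional hypothesis on $F$.

\end{document}
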